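\documentclass{amsart}

\usepackage{enumerate,mathrsfs,fullpage,amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\subset}{\subseteq}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\card}{card}
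\DeclareMathOperator{\re}{Re}

\title{Matrix recovery and phase retrieval from compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the orbits of a unitary representation of a compact group that are needed for two quadratic recovery problems. In finite dimensions, the rank-one projections along $k$ orbits can span all operators only if $k$ is at least the dimension $c$ of the commutant. We prove that $c$ generic orbits suffice whenever $c\geq4$, for every compact group. When $c\leq3$, it suffices to use $c+1$ orbits, or $c$ orbits of positive operators of rank at most two. The main tool is a lower bound for the geometric rank of an invariant tensor. We also prove that $4\kappa+8$ generic orbits do phase retrieval in any representation generated by $\kappa$ vectors, of finite or infinite dimension. The factor $4$ is optimal. In particular, on any second countable compact group, the moduli of twelve suitable convolutions determine every square integrable function up to a constant phase.
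\end{abstract}

\maketitle

Let $\rho$ be a unitary representation of a compact group $K$ on a complex Hilbert space $\H\neq\{0\}$. A family of \emph{generators} $\A=(f_1,\dotsc,f_k)\in\H^k$ has the orbit
\[ E(\A)=\{\rho(\xi)f_j\}_{\xi\in K,\ 1\leq j\leq k}. \]
The linear theory of such systems is settled by the duality theorem of Iverson \cite[Theorem 6.1]{I}, which extends work of Vale and Waldron \cite{VW}. Suppose that $\dim\H<\infty$, and that each irreducible representation $\pi$, of dimension $d_\pi$, occurs $m_\pi$ times in $\rho$. That theorem implies that some $E(\A)$ is a frame if and only if
\[ k\geq\kappa:=\sup_\pi\frac{m_\pi}{d_\pi}. \]

In imaging and in quantum measurement, only the moduli of frame coefficients can be observed. One says that $E(\A)$ does \emph{phase retrieval} if the numbers $|\langle x,\rho(\xi)f_j\rangle|$ determine each $x\in\H$ up to a unimodular factor. In finite dimensions, it does \emph{matrix recovery} if the numbers $\langle A\rho(\xi)f_j,\rho(\xi)f_j\rangle$ determine each operator $A$. The second property is stronger, and is also known as the maximal span property or informational completeness \cite{BBCE,DPS}. Our subject is the following pair of questions.
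\begin{center}
(1) How many generators does $\rho$ need for matrix recovery?

\smallskip

(2) How many generators does $\rho$ need for phase retrieval?
\end{center}

Most previous work concerns one generator and an irreducible representation. The \emph{maximal spanning conjecture} \cite{CH,LJBCH} predicts that one generator suffices for matrix recovery in that case. It is known for Heisenberg groups and projective representations of finite abelian groups \cite{BF,LJBCH}, and for affine groups over prime fields \cite{BFO}; see \cite{C,CL,FO} for further classes of groups. These results depend on the structure of the particular group. Moreover, a solution for the irreducible summands does not yield one for their direct sum, as F\"uhr and Oussa point out for phase retrieval \cite{FO}. In the reducible case there are individual constructions, such as that of Haapasalo and Pellonp\"a\"a for the permutation representation of the symmetric group \cite{HP}.

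We treat all representations of all compact groups, finite groups included. Let
\[ c=\sum_\pi m_\pi^2 \]
be the dimension of the commutant of $\rho$. Each orbit gives only one linear measurement of an operator in the commutant, so the answer to (1) is at least $c$. Our main result, Theorem \ref{thm:main}, says that
\begin{center}
\emph{the answer to \textup{(1)} is exactly $c$ whenever $c\geq4$, and it is never more than $c+1$.}
\end{center}
The condition $c\geq4$ excludes only the multiplicity free representations with at most three irreducible summands. For those, $c$ orbits still suffice if $K$ is connected, or if operators of rank two are allowed as generators. We do not decide between $c$ and $c+1$ in the remaining cases. In particular, we do not prove the original conjecture, which is the case $c=1$. As for phase retrieval, Theorem \ref{thm:PR} says that
\begin{center}
\emph{the answer to \textup{(2)} lies between $\kappa$ and $\lceil4\kappa\rceil+8$,}
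\end{center}
even in infinite dimensions. Thus the factor of four familiar from unstructured frames \cite{BCE,CEHV} survives the imposition of any compact symmetry group.

\medskip

Section \ref{sec:mult} collects what we need about multiplicities. In Section \ref{sec:gr} we show that an invariant bilinear map into an irreducible representation has a zero set of the expected dimension, unless it vanishes on a pair of large invariant subspaces. Section \ref{sec:prod} deduces that product vectors generate a tensor product of representations as efficiently as arbitrary vectors do, once there are enough of them. This is applied to question (1) in Section \ref{sec:MR}. Section \ref{sec:PR} addresses question (2), and depends only on Section \ref{sec:mult}.

\medskip

\section{Multiplicities and generators} \label{sec:mult}

Haar measure on $K$ has total mass one, and $|\Delta|$ is the measure of $\Delta\subset K$. Each $\pi\in\hat K$ acts on a space $\H_\pi$ of dimension $d_\pi$. Inner products are linear in the first variable, and $xy^*$ is the operator $z\mapsto\langle z,y\rangle x$. Until Section \ref{sec:PR}, all representations are unitary and finite dimensional, and all dimensions are complex. We often name a representation by its space $X$. Its character is $\chi_X$, and
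\[ c_X=\dim\Hom_K(X,X)=\int_K|\chi_X|^2. \]

The first lemma is the form of the duality in \cite{I} that we will use.

\begin{lemma} \label{lem:dual}
Let $S\subset X$ be the invariant subspace generated by $x_1,\dotsc,x_k\in X$. Then $\mult(\pi,S)$ is the rank of the evaluation map
\[ \Hom_K(X,\H_\pi)\to\H_\pi^k,\qquad T\mapsto(Tx_1,\dotsc,Tx_k). \]
In particular, $\mult(\pi,S)\leq\min\{\mult(\pi,X),kd_\pi\}$.
\end{lemma}

\begin{proof}
Restriction to $S$ maps $\Hom_K(X,\H_\pi)$ onto $\Hom_K(S,\H_\pi)$, and it has the same kernel as evaluation.
\end{proof}

\begin{lemma} \label{lem:char}
For any representations $X,Y$ and any $\pi\in\hat K$,
\[ \mult(\pi,X\otimes Y)\leq d_\pi\sqrt{c_Xc_Y}\qquad\text{and}\qquad\mult(\pi,X\otimes Y)\leq(\dim X)\sqrt{c_Y}. \]
\end{lemma}

\begin{proof}
The multiplicity is $\int_K\chi_X\chi_Y\overline{\chi_\pi}$. Bound $|\chi_\pi|$ by $d_\pi$, or $|\chi_X|$ by $\dim X$, and apply Cauchy--Schwarz to the other two factors.
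\end{proof}

The invariant subspaces of $\bigoplus_\pi\H_\pi\otimes\C^{m_\pi}$ are the spaces $\bigoplus_\pi\H_\pi\otimes J(\pi)$, with $J(\pi)$ a subspace of $\C^{m_\pi}$. In the terminology of \cite{I}, $J$ is a range function. Call $(r_\pi)=(\dim J(\pi))$ the \emph{type} of the subspace. There are finitely many types, and the invariant subspaces of one type form a product of Grassmannians, of dimension
\begin{equation} \label{eq:grass}
\sum_\pi r_\pi(m_\pi-r_\pi).
\end{equation}

\medskip

\section{Geometric rank of invariant tensors} \label{sec:gr}

Fix representations $U,V,W$ of $K$, with $U$ \emph{irreducible} of dimension $n$. Let $T\colon U\times V\times W\to\C$ be an invariant trilinear form.

\begin{defn}
The \emph{geometric rank} $\gr(T)$ is the codimension in $V\times W$ of the algebraic set
\[ Z(T)=\{(v,w):T(u,v,w)=0\text{ for all }u\in U\}. \]
The \emph{covering number} $s(T)$ is the least value of $\codim V'+\codim W'$ over all invariant subspaces $V'\subset V$ and $W'\subset W$ with $T(U,V',W')=0$.
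\end{defn}

Since $Z(T)$ is nonempty and is defined by $n$ equations, $\gr(T)\leq n$. Both $\gr(T)$ and $s(T)$ vanish only for $T=0$. The purpose of this section is to prove the following.

\begin{theorem} \label{thm:gr}
If $T\neq0$ and $\gr(T)<n$, then $s(T)\leq2\gr(T)-1$.
\end{theorem}

Equality holds for the determinant on $\C^3\times\C^3\times\C^3$ with $K=SO(3)$, where $\gr(T)=2$ and $s(T)=3$.

Geometric rank was introduced by Kopparty, Moshkovitz, and Zuiddam \cite{KMZ}. Cohen and Moshkovitz \cite{CM} proved that slice rank is at most twice geometric rank, and we use their tangent space argument. It produces three subspaces on whose product $T$ vanishes. These need not be invariant, and the first need not be all of $U$. The next proposition removes both difficulties. Its proof is a scaling argument in the manner of Gurvits \cite{G}; compare Derksen's $G$-stable rank \cite{D}.

\begin{prop} \label{prop:scale}
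Let $L\subset U$, $A\subset V$, and $B\subset W$ be arbitrary subspaces with $T(L,A,B)=0$. Then
\[ \frac{\dim L}{n}\,s(T)\leq\codim A+\codim B. \]
\end{prop}

\begin{proof}
We may assume that $s:=s(T)>0$. Fix $0<\theta<s$. Identify $T$ with the invariant vector in $U\otimes V\otimes W$ for which $T(u,v,w)=\langle u\otimes v\otimes w,T\rangle$. Consider
\[ F(P,Q)=\theta\log\langle(I\otimes P\otimes Q)T,T\rangle-\log\det P-\log\det Q, \]
where $P\in\Hom_K(V,V)$ and $Q\in\Hom_K(W,W)$ are positive definite, with $P\leq I$ and $Q\leq I$.

We first show that $F$ attains its minimum. If it does not, then some minimizing sequence has the form $(e^{-t_iX_i},e^{-t_iY_i})$, where $t_i\to\infty$ and $X_i,Y_i\geq0$ commute with $K$ and satisfy $\tr X_i+\tr Y_i=1$. We may assume that $X_i\to X$ and $Y_i\to Y$. Put
\[ D_i=I\otimes X_i\otimes I+I\otimes I\otimes Y_i,\qquad D=\lim_iD_i, \]
and let $\lambda\geq0$ be the least eigenvalue of $D$ whose eigenspace is not orthogonal to $T$. For $0\leq a\leq\lambda$, let $V_a$ be the spectral subspace of $X$ for $[0,a)$, and let $W_a$ be that of $Y$ for $[0,\lambda-a]$. These are invariant, and $T\perp U\otimes V_a\otimes W_a$. Hence
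\[ \lambda s\leq\int_0^\lambda(\codim V_a+\codim W_a)\,da\leq\tr X+\tr Y=1. \]
We can therefore choose $\lambda'\in(\lambda,1/\theta)$ outside the spectrum of $D$. The spectral projections of $D_i$ for $[0,\lambda']$ converge to that of $D$, so there is $\delta>0$ with $\langle e^{-t_iD_i}T,T\rangle\geq\delta e^{-t_i\lambda'}$ for large $i$. Then
\[ F(e^{-t_iX_i},e^{-t_iY_i})\geq\theta\log\delta+t_i(1-\theta\lambda')\to\infty, \]
which is impossible for a minimizing sequence.

Let $(P,Q)$ be a minimizer, and let $S$ be the unit vector in the direction of $(I\otimes P^{1/2}\otimes Q^{1/2})T$. Write $\mu_U,\mu_V,\mu_W$ for the partial traces of $SS^*$ on the three factors. They have trace one and commute with $K$, because $S$ is invariant. Schur's Lemma gives $\mu_U=I/n$. If $C$ is a spectral projection of $\mu_V$, then $P^{1/2}(I-tC)P^{1/2}$ is an admissible replacement for $P$ when $0\leq t<1$. Differentiating $F$ at $t=0$ yields
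\[ -\theta\tr(\mu_VC)+\tr C\geq0. \]
Thus $\mu_V\leq I/\theta$, and likewise $\mu_W\leq I/\theta$.

Let $\Pi_1,\Pi_2,\Pi_3$ be the orthogonal projections onto $L$, $P^{-1/2}A$, and $Q^{-1/2}B$. By hypothesis, $\Pi_1\otimes\Pi_2\otimes\Pi_3$ annihilates $S$. Evaluating the operator inequality
\[ \Pi_1\otimes I\otimes I\leq\Pi_1\otimes\Pi_2\otimes\Pi_3+I\otimes(I-\Pi_2)\otimes I+I\otimes I\otimes(I-\Pi_3) \]
at $S$, we find that $(\dim L)/n\leq(\codim A+\codim B)/\theta$. Now let $\theta\to s$.
\end{proof}

The term $-1$ in Theorem \ref{thm:gr} is needed to reach $c=4$ in our main result. It comes from the following strict version, due to Derksen and Makam \cite{DM}, of a bound that goes back to Flanders \cite{Fl}. We include a proof.

\begin{lemma} \label{lem:flanders}
Let $\mathcal X$ be a linear space of bilinear forms on $V\times W$ whose maximal rank is $r\geq1$. Then all members of $\mathcal X$ vanish on some product of subspaces $A\times B$ with $\codim A+\codim B\leq2r-1$.
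\end{lemma}

\begin{proof}
Use induction on $r$. Choose bases in which some $X_0\in\mathcal X$ has matrix $\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$, and write each $X\in\mathcal X$ in corresponding blocks $X_{ij}$. For small $t$, the matrix $X_0+tX$ has rank $r$, so its Schur complement
\[ tX_{22}-t^2X_{21}(I+tX_{11})^{-1}X_{12} \]
vanishes. Hence $X_{22}=0$ and $X_{21}X_{12}=0$, and so $\rank X_{12}+\rank X_{21}\leq r$. A generic $X$ maximizes both of these ranks. After exchanging $V$ and $W$ if necessary, the maximal rank $r'$ of $X_{12}$ is at most $r/2$.

Let $W_0\subset W$ be the right kernel of $X_0$, of codimension $r$. The restriction of $\mathcal X$ to $V\times W_0$ has maximal rank $r'$. If $r'=0$, take $A=V$ and $B=W_0$. Otherwise, induction gives $A\subset V$ and $B\subset W_0$ whose codimensions in $V$ and $W$ sum to at most $r+2r'-1\leq2r-1$.
\end{proof}

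\begin{proof}[Proof of Theorem \ref{thm:gr}]
Put $g=\gr(T)$. As observed in \cite{KMZ}, the set $Z'=\{(u,v):T(u,v,\cdot)=0\}$ also has codimension $g$. Indeed, the fibers of $Z(T)$ and $Z'$ over $v\in V$ both have codimension $\rank T(\cdot,v,\cdot)$. Projecting $Z'$ to $U$ instead, we obtain
\[ g=\min_r\bigl(r+\codim\{u\in U:\rank T(u,\cdot,\cdot)=r\}\bigr). \]
Let $r$ attain the minimum, and let $Y$ be a component of the corresponding locally closed set with $\dim Y=n-g+r$. Note that $r\leq g$.

If $r=g$, then $Y$ is dense in $U$, so the forms $T(u,\cdot,\cdot)$ have maximal rank $g\geq1$. Lemma \ref{lem:flanders} and Proposition \ref{prop:scale}, with $L=U$, give $s(T)\leq2g-1$.

Suppose that $r<g$. Let $u$ be a smooth point of $Y$, with tangent space $L$. Let $A\subset V$ and $B\subset W$ be the two kernels of $T(u,\cdot,\cdot)$; each has codimension $r$. Take $v\in A$ and a smooth curve $u(t)$ in $Y$ with $u(0)=u$. Since the rank is constant on $Y$, there is a smooth curve $v(t)$ with $v(0)=v$ and $T(u(t),v(t),\cdot)=0$. Differentiating at $t=0$ and evaluating at $w\in B$ gives $T(u'(0),v,w)=0$. Thus $T(L,A,B)=0$, and Proposition \ref{prop:scale} shows that
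\[ s(T)\leq\frac{2rn}{n-g+r}<2g. \]
The last inequality holds because $g(n-g+r)-rn=(g-r)(n-g)>0$.
\end{proof}

\medskip

\section{Product vectors as generators} \label{sec:prod}

Lemma \ref{lem:dual} limits the part of $V\otimes W$ that any $k$ vectors can generate. We now show that the limit is reached by product vectors. In this section, \emph{generic} means in a nonempty Zariski open set.

\begin{theorem} \label{thm:prod}
Let $V$ and $W$ be representations of $K$ with $c_V,c_W\leq c$.
\begin{enumerate}[(i)]
\item Suppose that $k\geq\max\{c,2\sqrt c\}$ or that $k\geq4\sqrt c$. For generic $v_j\in V$ and $w_j\in W$, the invariant subspace $S$ generated by $v_1\otimes w_1,\dotsc,v_k\otimes w_k$ satisfies
\[ \mult(\pi,S)=\min\{\mult(\pi,V\otimes W),\,kd_\pi\}\qquad(\pi\in\hat K). \]
In the first case, $S=V\otimes W$.
\item If $k\geq c$, then $k$ generic tensors of the form $v_j\otimes w_j+v_j'\otimes w_j'$ generate $V\otimes W$.
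\end{enumerate}
\end{theorem}

\begin{example}
The order of magnitude $\sqrt c$ in (i) is necessary. Let $V$ be the trivial representation on $\C^m$, and let $W=\H_\pi$ with $d_\pi\geq2$. Here $c=m^2$ and $\mult(\pi,V\otimes W)=m$, but each product vector generates at most one copy of $\pi$. The formula in (i) therefore fails for $1\leq k<\sqrt c$.
\end{example}

Theorem \ref{thm:prod} is a maximal rank statement, like those in the theory of secant varieties. In that setting, Taveira Blomenhofer and Casarotti \cite{TC} used irreducibility of the ambient representation to obtain maximal rank outside a window around the critical value. Our application requires the critical value itself. We reach it by combining Theorem \ref{thm:gr} with two dimension counts.

A bilinear map $T\colon V\times W\to\C^n$ may be viewed as a trilinear form on $(\C^n)^*\times V\times W$. Then $Z(T)$ is its zero set, and $\gr(T)$ is defined as before.

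\begin{lemma} \label{lem:count}
Let $M$ be a linear space of bilinear maps $V\times W\to\C^n$. Suppose that
\[ \dim\{T\in M:\gr(T)=g\}\leq kg\qquad(0<g<n). \]
For generic $z_1,\dotsc,z_k\in V\times W$, the evaluation map $T\mapsto(T(z_j))_{j=1}^k$ on $M$ has rank $\min\{\dim M,kn\}$.
\end{lemma}

\begin{proof}
Let $N=\dim V+\dim W$, and consider
\[ \mathcal I=\{(T,z_1,\dotsc,z_k):T\in M,\ z_1,\dotsc,z_k\in Z(T)\}. \]
The sets $M_g=\{T\in M:\gr(T)=g\}$, $0\leq g\leq n$, are constructible and partition $M$. The part of $\mathcal I$ over $M_g$ has dimension at most $\dim M_g+k(N-g)$. Since $M_0=\{0\}$, the hypothesis gives
\[ \dim\mathcal I\leq kN+\max\{0,\dim M-kn\}. \]
The fiber of $\mathcal I$ over $(z_1,\dotsc,z_k)$ is the kernel of the evaluation map. Its generic dimension is therefore at most $\max\{0,\dim M-kn\}$.
\end{proof}

\begin{lemma} \label{lem:cover}
Suppose that $c_V,c_W\leq c$, and let $\pi\in\hat K$. For every integer $s\geq0$,
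\[ \dim\{T\in\Hom_K(V\otimes W,\H_\pi):s(T)\leq s\}\leq s\sqrt c+\min\{c/2,\,s\sqrt c\}. \]
\end{lemma}

\begin{proof}
Fix the types of two invariant subspaces $V'$ and $W'$ with $\codim V'+\codim W'\leq s$. Let $(m_\sigma)$ and $(r_\sigma)$ be the multiplicities in $V$ and $V'$. By \eqref{eq:grass}, $V'$ varies in a family of dimension
\[ \sum_\sigma r_\sigma(m_\sigma-r_\sigma)\leq\min\{c/4,\,\sqrt c\,\codim V'\}. \]
Here we used $r_\sigma(m_\sigma-r_\sigma)\leq m_\sigma^2/4$ and $r_\sigma\leq\sqrt c$. The same applies to $W'$, so the pair varies in a family of dimension at most $\min\{c/2,s\sqrt c\}$.

For a fixed pair, the intertwiners that vanish on $V'\otimes W'$ form a vector space whose dimension is the multiplicity of $\pi$ in $(V\otimes W)/(V'\otimes W')$. This quotient embeds in
\[ \bigl((V/V')\otimes W\bigr)\oplus\bigl(V\otimes(W/W')\bigr), \]
so the multiplicity is at most $s\sqrt c$, by Lemma \ref{lem:char}. Add the two bounds, and take the union over the finitely many types.
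\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Only finitely many $\pi$ occur in $V\otimes W$, so we can treat them one at a time. Put $M=\Hom_K(V\otimes W,\H_\pi)$ and $n=d_\pi$. Theorem \ref{thm:gr} applies to members of $M$, with $U=\H_\pi^*$.

(i) Let $0<g<n$. By Theorem \ref{thm:gr} and Lemma \ref{lem:cover},
\[ \dim\{T\in M:\gr(T)=g\}\leq(2g-1)\sqrt c+\min\{c/2,\,(2g-1)\sqrt c\}. \]
If $k\geq\max\{c,2\sqrt c\}$, the right side is at most $(2g-1)k/2+k/2=kg$. If $k\geq4\sqrt c$, it is at most $4g\sqrt c\leq kg$. Lemmas \ref{lem:count} and \ref{lem:dual} give the stated multiplicity. When $k\geq c$, Lemma \ref{lem:char} shows that $\dim M\leq kn$, so $S$ contains the whole isotypical component.

(ii) For $T\in M$, define $\tilde T$ on $V^2\times W^2$ by
\[ \tilde T((v,v'),(w,w'))=T(v\otimes w+v'\otimes w'). \]
We claim that $s(\tilde T)\geq2s(T)$. Suppose $\tilde T$ vanishes on a product $\tilde V\times\tilde W$ of invariant subspaces. Let $V_1=\{v:(v,0)\in\tilde V\}$, and let $V_2$ be the projection of $\tilde V$ to the second coordinate. Let $W_1$ be the projection of $\tilde W$ to the first coordinate, and let $W_2=\{w:(0,w)\in\tilde W\}$. Then $T$ vanishes on $V_1\otimes W_1$ and on $V_2\otimes W_2$. The four codimensions sum to $\codim\tilde V+\codim\tilde W$, which proves the claim.

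If $\gr(\tilde T)=g$ with $0<g<n$, then Theorem \ref{thm:gr} gives $s(T)\leq g-1$. By Lemma \ref{lem:cover}, such $T$ form a set of dimension at most $(g-1)\sqrt c+c/2\leq kg$. Apply Lemma \ref{lem:count} to $\{\tilde T:T\in M\}$, and finish as in (i).
\end{proof}

\medskip

\section{Matrix recovery with multiple generators} \label{sec:MR}

Let $\dim\H<\infty$ and $c=c_\H$. The group $K$ acts on $B(\H)$ by conjugation. For $\A\in\H^k$, define
\[ \LL(\A)=\spn\{\rho(\xi)f_jf_j^*\rho(\xi)^*:\xi\in K,\ 1\leq j\leq k\}. \]
Then $E(\A)$ does matrix recovery precisely when $\LL(\A)=B(\H)$, that is, when these rank-one operators form a frame for $B(\H)$. From now on, \emph{generic} means outside the zero set of a nonzero polynomial in the real coordinates. We can now state our main result.

\begin{theorem} \label{thm:main}
Let $\rho$ be a finite dimensional unitary representation of a compact group $K$, with commutant of dimension $c$.
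\begin{enumerate}[(i)]
\item Suppose that $c\geq4$, or that $K$ is connected. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $E(\A)$ does matrix recovery for some $\A\in\H^k$;
\item $E(\A)$ does matrix recovery for generic $\A\in\H^k$;
\item $k\geq c$.
\end{enumerate}
\item In all cases, at least $c$ generators are necessary, and $c+1$ generic generators suffice.
\item In all cases, the conjugation orbits of $f_jf_j^*+g_jg_j^*$, $1\leq j\leq c$, span $B(\H)$ for generic $f_j,g_j\in\H$.
\item If $k\geq4\sqrt c$, then for generic $\A\in\H^k$,
\[ \dim\LL(\A)=\sum_{\pi\in\hat K}d_\pi\min\{\mult(\pi,B(\H)),\,kd_\pi\}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
The trivial representation has multiplicity $c$ in $B(\H)$, so Lemma \ref{lem:dual} shows that matrix recovery requires $k\geq c$.

Let $\overline\H$ be the conjugate space of $\H$. It carries the contragredient representation, whose commutant also has dimension $c$. The identification $xy^*\leftrightarrow x\otimes\overline y$ is an equivalence of $B(\H)$ with $\H\otimes\overline\H$. If $p$ is a nonzero complex polynomial on $\H^k\times\overline\H^k$, then
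\[ p(f_1,\dotsc,f_k,\overline{f_1},\dotsc,\overline{f_k}) \]
is a nonzero polynomial in the real coordinates of $\A$. Thus every property of generic product vectors $v_j\otimes w_j$ holds for generic operators $f_jf_j^*$.

Apply Theorem \ref{thm:prod} with $V=\H$ and $W=\overline\H$. It gives (iii) and (iv) at once. It gives (ii) because $c+1\geq2\sqrt c$. It gives (i) for $c\geq4$, because then $c\geq2\sqrt c$.

There remains the case where $K$ is connected and $c\leq3$. Here we use the classical fact that a highest weight vector tensored with a lowest weight vector is cyclic; see \cite{PRV}. Replacing $K$ by $\rho(K)$, we may assume it is a Lie group. The space $\H$ is a sum of inequivalent irreducible subspaces $\H_1,\dotsc,\H_c$, whose highest weight vectors $v_1,\dotsc,v_c$ have distinct weights. Let $S$ be generated by the $c$ product vectors $v_i\otimes(\overline{v_1}+\dotsb+\overline{v_c})$. Projecting onto weight spaces shows that $S$ contains every $v_i\otimes\overline{v_j}$. Since $\overline{v_j}$ is a lowest weight vector for $\overline{\H_j}$, applying raising operators gives $v_i\otimes\overline{\H_j}\subset S$. Applying $K$ then gives $\H_i\otimes\overline{\H_j}\subset S$. So one choice of $c$ product vectors generates $\H\otimes\overline\H$. By Lemma \ref{lem:dual} this is a Zariski open condition, and the proof is complete.
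\end{proof}

\begin{rem}
Theorem \ref{thm:main} applies to a finite dimensional projective unitary representation of any group. One simply takes $K$ to be the closure of the group of all unimodular multiples of the representing operators.
\end{rem}

A covariant quantum measurement with outcomes in $\{1,\dotsc,k\}\times K$ is described by a tuple in the convex set
\[ \mathcal P_k=\Bigl\{(A_1,\dotsc,A_k):A_j\geq0,\ \sum_{j=1}^k\int_K\rho(\xi)A_j\rho(\xi)^*\,d\xi=I\Bigr\}. \]
The number $c$ is known as an \emph{upper} bound for the number of orbits in extremal and optimal covariant measurements \cite{CD,De}. Since it is also a lower bound for informational completeness, the two requirements leave no room to spare. They can nonetheless be met together.

\begin{cor}
Suppose that $c\geq4$ or that $K$ is connected. There is $\A\in\H^c$ such that $E(\A)$ is a Parseval frame, $E(\A)$ does matrix recovery, and $(f_1f_1^*,\dotsc,f_cf_c^*)$ is an extreme point of $\mathcal P_c$.
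\end{cor}

\begin{proof}
Start with $c$ generators that give matrix recovery. Their frame operator $S$ is invertible and commutes with $\rho$. Replacing each $f_j$ by $S^{-1/2}f_j$ produces a Parseval frame, and keeps $\LL(\A)=B(\H)$.

The $c$ averages $\int_K\rho(\xi)f_jf_j^*\rho(\xi)^*\,d\xi$ span the commutant, so they are linearly independent. If our tuple is the midpoint of two members of $\mathcal P_c$, then positivity forces each of them to have the form $(t_jf_jf_j^*)_j$. Linear independence gives $t_j=1$ for all $j$.
\end{proof}

\begin{example}
We give three instances of Theorem \ref{thm:main} for a finite group $G$.

\smallskip

(1) Let $G$ act on a finite set $X$, with $r\geq4$ orbits on $X\times X$. Matrix recovery on $\ell^2(X)$ requires exactly $r$ generators.

\smallskip

(2) Let $G\subset U(d)$ with $d\geq2$, acting diagonally on $(\C^d)^{\otimes t}$ with $t\geq3$. The permutations of the tensor factors span a subalgebra of the commutant of dimension at least five. The least number of generators for matrix recovery is therefore the $t$-th frame potential of $G$,
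\[ \frac1{\card G}\sum_{\xi\in G}|\tr\xi|^{2t}. \]

\smallskip

(3) Let $\rho$ be a projective unitary representation of $G$ on $\C^N$ with $\tr\rho(\xi)=0$ for all $\xi\neq1$. Then $c=N^2/\card G$. If $N^2\geq4\card G$, we obtain a \emph{basis} of $B(\C^N)$ consisting of rank-one projections, which $G$ permutes freely.
\end{example}

\medskip

\section{Phase retrieval with multiple generators} \label{sec:PR}

We now allow $\H$ to be any separable Hilbert space. Recall that $\kappa=\sup_\pi m_\pi/d_\pi$. A system that does phase retrieval has dense span, so Lemma \ref{lem:dual}, applied to finite dimensional subrepresentations, shows that it needs at least $\kappa$ generators. For the regular representation of a finite group, $\kappa=1$ while $c$ is the order of the group. One should therefore hope to do much better than Theorem \ref{thm:main}.

\begin{theorem} \label{thm:PR}
Suppose that $\kappa<\infty$, and let $k\geq4\kappa+8$. The families $\A$ for which $E(\A)$ does phase retrieval form a dense $G_\delta$ subset of $\H^k$. If $\dim\H<\infty$, then generic $\A$ has this property.
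\end{theorem}

Thus a representation of a compact group admits phase retrieval from finitely many orbits if and only if it is finitely generated. The factor $4$ cannot be reduced, for any finite group. Indeed, phase retrieval in $\C^N$ requires $(4-o(1))N$ vectors \cite{HMW}, so $\kappa$ copies of the regular representation require $(4-o(1))\kappa$ generators as $\kappa\to\infty$. We make no such claim for the additive constant.

\begin{cor}
For every second countable compact group $K$, there are $h_1,\dotsc,h_{12}\in L^2(K)$ such that the functions $|x*h_1|,\dotsc,|x*h_{12}|$ determine each $x\in L^2(K)$ up to a unimodular constant.
\end{cor}

\begin{proof}
The left regular representation has $\kappa=1$, and $\langle x,\rho(\xi)f\rangle=(x*h)(\xi)$ for $h(\eta)=\overline{f(\eta^{-1})}$.
\end{proof}

For a finite abelian group, this says that the power spectra taken with twelve generic masks determine every signal. On a cyclic group of order $N$, Bandeira, Chen, and Mixon \cite{BCM} obtained efficient recovery from $O(\log N)$ masks, and constructions of bounded redundancy based on polynomials in one variable appear in \cite{BH}. Our theorem concerns uniqueness only.

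The proof is a dimension count, as in \cite{BCE}. The new difficulty is that the equations from one orbit are far from independent. Until the last paragraph, assume that $\dim\H<\infty$. Replacing $K$ by $\rho(K)$, we may assume that $K$ is a Lie group. It has finitely many connected components. On each of them, a matrix element is real analytic, so it vanishes either identically or on a null set. Write $\langle a\rangle$ for the invariant subspace generated by $a\in\H$, and $\langle R\rangle$ for the one generated by a subset $R\subset\H$. We say \emph{real} dimension or codimension when speaking of semialgebraic sets; see \cite{BCR} for their basic properties.

\begin{lemma} \label{lem:two}
\begin{enumerate}[(i)]
\item For $s\geq1$, the $l$-tuples in $\H^l$ that generate an invariant subspace of dimension $s$ form a semialgebraic set of real dimension less than $2(\kappa+l)s$.
\item For $a\in\H$ and measurable $\Delta\subset K$,
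\[ \dim\spn\{\rho(\xi)a:\xi\in\Delta\}\geq|\Delta|\dim\langle a\rangle. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set is semialgebraic because $s$ is the rank of the frame operator. By \eqref{eq:grass}, the generated subspace varies in finitely many families, each of complex dimension $\sum r_\pi(m_\pi-r_\pi)<\kappa\sum r_\pi d_\pi=\kappa s$. Choosing $l$ vectors in it adds $ls$ complex dimensions.

(ii) The frame operator $S$ of the orbit of $a$ is invertible on $\langle a\rangle$ and commutes with $\rho$. Replacing $a$ by $S^{-1/2}a$ changes neither side, so we may assume the orbit is a Parseval frame for $\langle a\rangle$. Then $\Norm a^2=\dim\langle a\rangle$. The operator $\int_\Delta\rho(\xi)aa^*\rho(\xi)^*\,d\xi$ lies between $0$ and $I$, has trace $|\Delta|\dim\langle a\rangle$, and has its range in the span in question.
\end{proof}

For a self-adjoint operator $Q$, put $Q_\xi=\rho(\xi)Q\rho(\xi)^*$ and
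\[ \mathcal Z(Q)=\{f\in\H:\langle Q_\xi f,f\rangle=0\text{ for all }\xi\in K\}. \]
This condition is algebraic in $(Q,f)$, since it says that the polynomial $\int_K\langle Q_\xi f,f\rangle^2\,d\xi$ vanishes. Phase retrieval fails precisely when all generators lie in $\mathcal Z(Q)$ for some nonzero $Q=xx^*-yy^*$. Setting $a=(x+y)/\sqrt2$ and $b=(x-y)/\sqrt2$, we can write $Q=ab^*+ba^*$. The next lemma plays the role of Theorem \ref{thm:gr}.

\begin{lemma} \label{lem:dich}
Let $Q=ab^*+ba^*\neq0$, and put $R=\spn\{a,b\}$ and $s=\dim\langle R\rangle$. At least one of the following holds.
\begin{enumerate}[(i)]
\item The real codimension of $\mathcal Z(Q)$ is at least $s/2$.
\item $Q=a'(b')^*+b'(a')^*$ for a basis $a',b'$ of $R$ with $\dim\langle a'\rangle<s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim R=1$, then $\mathcal Z(Q)=\langle R\rangle^\perp$ and (i) holds. Assume that $\dim R=2$, so that $\ran Q=R$, and that (i) fails.

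We first find a large complex subspace on which all the forms $Q_\xi$ vanish. Partition $\mathcal Z(Q)$ into finitely many semialgebraic pieces, according to the union $\Delta$ of those components of $K$ on which $\xi\mapsto Q_\xi f$ vanishes identically. One piece contains a manifold of real codimension less than $s/2$. Let $f$ be a point of that manifold, and put
\[ G=\sum_{\xi\in\Delta}\ran Q_\xi+\spn\{Q_\xi f:\xi\in K\}. \]
Every tangent vector $h$ at $f$ satisfies $Q_\xi h=0$ for $\xi\in\Delta$, and $\re\langle Q_\xi f,h\rangle=0$ for all $\xi$. The real normal space therefore contains a set whose complex span is $G$. Hence $\dim G<s/2$.

We claim that each form $Q_\xi$ vanishes on $G^\perp\times G^\perp$. This is clear for $\xi\in\Delta$. If $Q_\xi f\neq0$, the hyperplane $(Q_\xi f)^\perp$ contains both $\ker Q_\xi$ and $f$. Since $Q_\xi$ has rank two, the hyperplane equals $\ker Q_\xi+\C f$. The form vanishes on this space, which contains $G^\perp$. Such $\xi$ are dense in $K\setminus\Delta$, so the claim follows by continuity.

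Next we pass to invariant subspaces, by a standard submodularity argument. Call a pair of subspaces $(N_1,N_2)$ admissible if $Q_\xi N_1\perp N_2$ for all $\xi$. If $(N_1,N_2)$ and $(N_1',N_2')$ are admissible, then so are
\[ (N_1+N_1',\,N_2\cap N_2')\qquad\text{and}\qquad(N_1\cap N_1',\,N_2+N_2'), \]
and the sum of all four codimensions is unchanged. Among admissible pairs minimizing $\codim N_1+\codim N_2$, choose one with $\dim N_1$ as large as possible. Comparing it with its translates shows that $N_1$ is invariant. By minimality $N_2=(\sum_\xi Q_\xi N_1)^\perp$, which is also invariant. Since $(G^\perp,G^\perp)$ is admissible,
\[ \codim N_1+\codim N_2<s. \]

Let $R_i=R\cap N_i^\perp$. The orthogonal projection of $N_i$ onto $R$ is $R\ominus R_i$. These two projections are orthogonal for the form $Q$, which is nondegenerate on $R$. Thus $\dim R_1+\dim R_2\geq2$. On the other hand $\langle R_i\rangle\subset N_i^\perp$, so
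\[ \dim\langle R_1\rangle+\dim\langle R_2\rangle<s. \]
In particular $R_1+R_2\neq R$. It follows that $R_1=R_2=\C a'$ for a unit vector $a'$ with $\dim\langle a'\rangle<s/2$, and that the form $Q$ vanishes on $(a')^\perp\times(a')^\perp$. Now (ii) holds with $b'=Qa'-\frac12\langle Qa',a'\rangle a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PR}]
Suppose first that $\dim\H<\infty$. For $a,f\in\H$, let $\Delta(a,f)$ be the union of the components of $K$ on which $\xi\mapsto\langle f,\rho(\xi)a\rangle$ vanishes identically, and put
\[ \delta(a,\A)=\sum_{j=1}^k|\Delta(a,f_j)|. \]
Given $a,b\in\H$, write $Q=ab^*+ba^*$, $p=\dim\langle a\rangle$, and $s=\dim\langle\{a,b\}\rangle$. By Lemma \ref{lem:dich}, a family $\A$ for which phase retrieval fails satisfies one of these conditions:
\begin{enumerate}[(A)]
\item $\A\in\mathcal Z(Q)^k$ for some $(a,b)$ such that $s\geq1$ and $\mathcal Z(Q)$ has real codimension at least $s/2$;
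\item $\delta(a,\A)\geq\kappa+1$ for some $a\neq0$;
\item $\A\in\mathcal Z(Q)^k$ for some $(a,b)$ with $0<p<s/2$ and $\delta(a,\A)<\kappa+1$.
\end{enumerate}
There are finitely many choices for $p$, $s$, and the sets $\Delta_j=\Delta(a,f_j)$. In each case we fix those that are relevant, and put $\delta=\sum_j|\Delta_j|$. Each condition then defines a semialgebraic set of pairs consisting of a parameter, $a$ or $(a,b)$, and a family $\A$. We show that the real codimension of every fiber in $\H^k$ exceeds the real dimension of the set of parameters. The projection to $\H^k$ then has positive real codimension, so it lies in the zero set of a nonzero polynomial.

In case (A), the fibers have real codimension at least $ks/2\geq2(\kappa+2)s$. This is enough, by Lemma \ref{lem:two}(i) with $l=2$.

In case (B), each $f_j$ is orthogonal to $\{\rho(\xi)a:\xi\in\Delta_j\}$. By Lemma \ref{lem:two}(ii), the fibers have real codimension at least $2\delta p\geq2(\kappa+1)p$. This is enough, by Lemma \ref{lem:two}(i) with $l=1$.

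In case (C), write $b=b'+b''$ and $f_j=f_j'+f_j''$ according to $\H=\langle a\rangle\oplus\langle a\rangle^\perp$. Then $q:=\dim\langle b''\rangle=s-p$ exceeds $p$. As in case (B), $f_j'$ is confined to a subspace of $\langle a\rangle$ of real codimension at least $2|\Delta_j|p$. Fix $f_j'$, and put $\alpha(\xi)=\langle f_j',\rho(\xi)a\rangle$. The condition $f_j\in\mathcal Z(Q)$ becomes the system of real affine equations
\[ \re\langle f_j'',\alpha(\xi)\rho(\xi)b''\rangle=-\re\langle f_j',\alpha(\xi)\rho(\xi)b'\rangle\qquad(\xi\in K) \]
for $f_j''$. The function $\alpha$ is nonzero on a set of measure $1-|\Delta_j|$. By Lemma \ref{lem:two}(ii), the system has real rank at least $(1-|\Delta_j|)q$. Summing over $j$, the fibers have real codimension at least $2\delta p+(k-\delta)q$. Since $k\geq4(\kappa+2)$,
\[ 2\delta p+(k-\delta)q-2(\kappa+2)(p+q)\geq\delta p+(2\kappa+4-\delta)(q-p)>0. \]
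Lemma \ref{lem:two}(i) with $l=2$ finishes this case. Thus generic families give phase retrieval in finite dimensions.

Finally, let $\H$ be separable. Choose increasing finite rank orthogonal projections $P_n$ that commute with $\rho$ and converge strongly to $I$. For $n,l\geq1$, let $F_{n,l}$ be the set of $\A\in\H^k$ for which there are $x,y$ in the closed unit ball satisfying
\[ |\langle x,\rho(\xi)f_j\rangle|=|\langle y,\rho(\xi)f_j\rangle|\quad\text{for all }\xi,j,\qquad\Norm{P_n(xx^*-yy^*)P_n}\geq1/l. \]
Phase retrieval fails exactly on $\bigcup_{n,l}F_{n,l}$. Both displayed conditions pass to the limit when $\A$ converges in norm and $x,y$ converge weakly. By weak compactness of the ball, $F_{n,l}$ is closed. If $N\geq n$, then no family in $(P_N\H)^k$ that gives phase retrieval on $P_N\H$ belongs to $F_{n,l}$. The multiplicities in $P_N\H$ are at most $\kappa d_\pi$, so such families are dense in $(P_N\H)^k$ by the finite dimensional case. Letting $N\to\infty$ shows that $F_{n,l}$ is nowhere dense. The Baire Category Theorem completes the proof.
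\end{proof}

\medskip

\end{document}
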